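\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\def\s{\backslash}
\def\Q{\mathcal{Q}}
\def\P{\mathcal{P}}
\def\R{\mathcal{R}}
\def\U{\mathcal{U}}
\def\E{\mathbb{E}}
\def\ot{\widetilde{\otimes}^{n,s}}
\def\Re{\operatorname{Re}}

\begin{document}

\title[A Lewis theorem without the sRN property]{A Lewis theorem without the symmetric Radon-Nikod\'ym property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\beta$ be a projective s-tensor norm of order $n$. We prove that, for an Asplund space $E$, the canonical map $\ot_\beta E'\to(\ot_{\beta'}E)'$ is a metric surjection if and only if $\ot_{\beta'}E$ does not contain $\ell_1$. For extendible polynomials this equivalence holds on every Banach space, and for natural $\beta$ the condition is always sufficient. An example shows that it is not sufficient for general $\beta$ and $E$. We also answer two questions of Carando and Galicer: all natural s-tensor norms have the symmetric Radon-Nikod\'ym property, but in every order $n\ge2$ some s-tensor norm fails it. The main tool is a Grothendieck inequality for polynomials of any degree on $C(K)$.
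\end{abstract}

\maketitle

\section*{Introduction}

Alencar \cite{Al} proved that integral polynomials on an Asplund space are nuclear. Boyd and Ryan \cite{BR}, and Carando and Dimant \cite{CD}, showed that the two classes agree isometrically whenever $\ot_{\varepsilon_s}E$ does not contain $\ell_1$. Following Lewis \cite{Lew}, Carando and Galicer \cite[Theorem 2.2]{CG} carried the Asplund case over to other ideals. They proved that
\[
J:\ot_\beta E'\longrightarrow\big(\ot_{\beta'}E\big)'
\]
is a metric surjection if $E$ is Asplund and $\beta$ is a projective s-tensor norm with the symmetric Radon-Nikod\'ym (sRN) property. Galicer and Villafa\~ne \cite{GV} obtained a vector-valued version, again for Asplund spaces and under a Radon-Nikod\'ym assumption on the ideal. The article \cite{CG} ends by asking whether every s-tensor norm has the sRN property, and whether $/\pi_s\s$ has it. We know of no earlier answer to either question.

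Our purpose is to find out how far the two hypotheses can be removed. The main result (Theorem~\ref{main}) replaces the sRN property by a necessary and sufficient condition: for projective $\beta$ and Asplund $E$, the map $J$ is a metric surjection exactly when $\ot_{\beta'}E$ does not contain $\ell_1$. For the ideal of extendible polynomials we prove this equivalence with no hypothesis on $E$. Sufficiency holds on all Banach spaces for every natural projective norm, which extends the result of \cite{BR,CD}.

Two stronger statements suggest themselves, and we disprove both. The first is that $J$ is onto for all projective norms and all Asplund spaces. In fact, for $n\ge3$ there is a projective norm for which $J$ is onto only in finite dimensions (Theorem~\ref{nosrn}), so the first question of \cite{CG} has a negative answer. The second is that the $\ell_1$ criterion holds for all projective norms and all spaces. This fails on the James-Hagler space, even for a norm with the sRN property (Theorem~\ref{jh}). On the other hand, the second question of \cite{CG} has a positive answer (Theorem~\ref{natural}).

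The results on natural norms rest on Theorem~\ref{GT}: an $n$-homogeneous polynomial $P$ on $C(K)$ satisfies $|P(f)|\le C_n\|P\|\,\|f\|_\infty^{n-2}\int|f|^2d\nu$ for some probability $\nu$. For $n=2$ this is Grothendieck's theorem. For $n\ge3$ it strengthens the inequality of Blei \cite{Bl} and Tonge \cite{To}, and we have not found it in the literature.

Section~\ref{prel} fixes the notation. Section~\ref{results} states the theorems and constructs norms without the sRN property. Section~\ref{groth} contains the Grothendieck inequality, and Section~\ref{hagler} deals with the James-Hagler space. The proofs of Theorems~\ref{main} and~\ref{natural} are left for Section~\ref{proofs}, which closes with two questions. For background see \cite{DF} on tensor norms and \cite{Di,Fl} on polynomials and symmetric tensor products.

\section{Preliminaries}\label{prel}

Spaces are real or complex, $n\ge2$, and tensor norms are finitely generated. The letter $C$ denotes constants that depend only on the degree. We write $\check P$ for the symmetric multilinear form of a polynomial $P$. For $z\in\otimes^{n,s}E$ and $\phi\in E'$ we put $z(\phi)=\langle\phi^n,z\rangle$. This embeds $\ot_{\varepsilon_s}E$ isometrically in $C(B_{E'})$, where $B_{E'}$ carries the weak$^*$ topology.

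For an s-tensor norm $\beta$ of order $n$, let
\[
X_\beta(E)=\ot_{\beta'}E,\qquad \Q(E)=X_\beta(E)',
\]
and let $\Q_0(E)$ be the closure of the finite type polynomials in $\Q(E)$. If $J$ is a metric surjection, then $\Q^{min}(E)=\Q(E)$ isometrically. The map $J$ is always an isometry for $E=c_0$, and $\beta$ has the \emph{sRN property} when it is onto in that case \cite{CG}. This depends only on the values of $\beta$ on the spaces $\ell_1^N$.

The projective and injective hulls of $\beta$ are $\s\beta/$ and $/\beta\s$. The norms $\beta$ and $\s\beta/$ agree on $\ell_1^N$, and their ideals agree on $\ell_\infty(\Gamma)$. The norm $\beta$ is projective if and only if $\beta'$ respects subspaces isometrically. In that case polynomials in $\Q$ extend to superspaces with the same norm. By \cite{CGnat}, the \emph{natural} s-tensor norms are
\[
\pi_s,\quad \s/\pi_s\s/,\quad \s\varepsilon_s/,\quad /\pi_s\s,\quad /\s\varepsilon_s/\s,\quad \varepsilon_s,
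\]
of which the first three are projective. In degree $k$, the maximal ideal associated with $\s\varepsilon_s/$ is that of extendible polynomials, $(\P_e^k,\|\cdot\|_e)$. On a $C(K)$ space, $\|P\|_e=\|P\|$. We denote by $\R^k$ the maximal ideal associated with $/\pi_s\s$, so that $\R^k(G)=\P^k_e(G')'$ for finite dimensional $G$.

We use the following standard facts.
\begin{enumerate}
\item[(F1)] If $S:E\to L$ has finite rank and $P\in\Q(L)$, then $P\circ S=Jw$ with $\beta(w)\le\|P\|_\Q\|S\|^n$. Hence $J$ is a metric surjection if such polynomials, with $\|P\|_\Q\|S\|^n\le1$, are dense in the unit ball of $\Q(E)$.
\item[(F2)] By polarization, $\|\check P(R_1\cdot,\dots,R_n\cdot)\|_\Q\le C\|P\|_\Q\prod\|R_i\|$. For a $k$-linear map $A$ and signs $\theta_j$,
\[
\textstyle\sum_j\theta_jA(x_j,\dots,x_j)=\E\, A\big(\sum_j\epsilon_{1j}x_j,\dots,\sum_j\epsilon_{kj}x_j\big),
\]
where the signs $\epsilon_{ij}$ are uniformly distributed subject to $\prod_i\epsilon_{ij}=\theta_j$.
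\item[(F3)] Fixing a variable of $\check P$ and multiplying $P$ by a linear functional are bounded operations between the ideals $\P_e^k$. They are adjoint to each other, so they are also bounded between the ideals $\R^k$.
\item[(F4)] If $\inf\|y_j\|>0$ and the finite sums $\sum\pm y_j$ are bounded, then $\overline{\operatorname{span}}(y_j)$ contains $c_0$. If $X'$ contains $c_0$, then $X$ contains $\ell_1$ \cite{BP}.
\item[(F5)] (Pietsch's separation argument.) Suppose that numbers $t_\tau\ge0$ and functions $0\le h_\tau\in C(K)$ satisfy $\sum m_jt_{\tau_j}\le\|\sum m_jh_{\tau_j}\|_\infty$ for all finite families with $m_j\ge0$. Then some Radon probability $\nu$ satisfies $t_\tau\le\int h_\tau\,d\nu$ for all $\tau$.
\end{enumerate}

On a finite product of probability spaces, $U_jF$ denotes the integral of $F$ over all variables but the $j$-th, minus the mean of $F$. The $U_j$ are mutually orthogonal projections on $L_2$, so
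\begin{equation}\label{bessel}
\|U_jF\|_\infty\le2\|F\|_\infty,\qquad \textstyle\sum_j\|U_jF\|_2^2\le\|F\|_2^2 .
\end{equation}

We also need a known consequence of Rosenthal's theorem \cite{Ro}.

\begin{lemma}\label{ros}
Let $S:Z\to C(K)$ be an operator which is compact as a map into $L_1(\sigma)$ for every Radon probability $\sigma$. Then every bounded sequence in $S(B_Z)$ has a pointwise convergent subsequence.
\end{lemma}

\begin{proof}
Otherwise \cite{Ro} gives $r<s$ and a sequence $(f_k)$ in $S(B_Z)$ such that, after taking real or imaginary parts, the pairs $A_k=\{f_k\le r\}$, $B_k=\{f_k\ge s\}$ are Boolean independent. The compact set $\bigcap_k(A_k\cup B_k)$ maps continuously onto $\{0,1\}^{\mathbb N}$. If $\sigma$ lifts the Haar measure, then $\|f_k-f_l\|_{L_1(\sigma)}\ge(s-r)/2$ for $k\neq l$.
\end{proof}

\section{The Lewis theorem and the sRN property}\label{results}

\begin{theorem}\label{main}
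For a projective s-tensor norm $\beta$ and a Banach space $E$, consider the conditions:
\begin{enumerate}
\item[(a)] $J:\ot_\beta E'\to\Q(E)$ is a metric surjection;
\item[(b)] $J$ has dense range;
\item[(c)] $X_\beta(E)$ does not contain $\ell_1$;
\item[(d)] $\Q_0(E)$ does not contain $c_0$.
\end{enumerate}
Then the following hold.
\begin{enumerate}
\item If $E$ is Asplund, the four conditions are equivalent, and they hold if and only if $X_\beta(E)$ is Asplund.
\item If $\beta$ is natural, then {\rm(c)} implies {\rm(a)} for every $E$.
\item If $\beta=\s\varepsilon_s/$, the four conditions are equivalent for every $E$.
\end{enumerate}
\end{theorem}

For Asplund $E$, the sRN property implies (c) \cite[Theorem 2.9]{CG}. Remark~\ref{hilbert} shows that (c) is strictly weaker. Applying (1) to $\s\beta/$ and $E=c_0$ gives an intrinsic description of the property.

\begin{corollary}
An s-tensor norm $\beta$ has the sRN property if and only if $\ot_\beta\ell_1$ does not contain $c_0$.
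\end{corollary}

The next two theorems answer the questions of \cite{CG}.

\begin{theorem}\label{natural}
The norm $/\pi_s\s$ has the sRN property in every order. Consequently, so does every natural s-tensor norm.
\end{theorem}

\begin{theorem}\label{nosrn}
For every $n\ge2$ there is a projective s-tensor norm of order $n$ without the sRN property. For $n\ge3$ it can be chosen so that $J$ fails to have dense range for every infinite dimensional Banach space $E$.
\end{theorem}

The James-Hagler space $JH$ is separable and has nonseparable dual, so it is not Asplund. It shows that part (3) of Theorem~\ref{main} gives new cases of coincidence, and that parts (1) and (2) have no common generalization to all pairs $(\beta,E)$.

\begin{theorem}\label{jh}
Let $n\ge2$ and $E=JH$.
\begin{enumerate}
\item For $\beta=\s\varepsilon_s/$, the map $J$ is a metric surjection.
\item There is a projective $\beta$ with the sRN property such that neither $X_\beta(E)$ nor $\ot_{\varepsilon_s}E$ contains $\ell_1$, and yet $J$ does not have dense range.
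\end{enumerate}
\end{theorem}

Both counterexamples are built from random signs, whose use for separating tensor norms goes back to Varopoulos \cite{Va}. By the Kahane-Salem-Zygmund inequality \cite[Theorem 4]{Bo}, there are a constant $K_n$ and, for each $d\ge2$, a symmetric array of signs $(\epsilon_{\mathbf i})_{\mathbf i\in\{1,\dots,d\}^n}$ with $|\sum\epsilon_{\mathbf i}y_{i_1}\cdots y_{i_n}|\le K_n\sqrt d\,\|y\|_2^n$. Put $\kappa_d=K_n^{-1}d^{-(n+1)/2}$ and
\[
P_d(y)=\kappa_d\sum\epsilon_{\mathbf i}y_{i_1}\cdots y_{i_n},\qquad z_d=\sum\epsilon_{\mathbf i}\,e_{i_1}\otimes\dots\otimes e_{i_n}.
\]
Then $|P_d(y)|\le\frac1d\sum|y_i|^n$. For $R=(\phi_1,\dots,\phi_d):E\to\mathbb K^d$ and $z\in\otimes^{n,s}E$, define
\[
|R|^n=\frac1d\sum_i\|\phi_i\|^n,\qquad p_d(z)=\sup_{|R|\le1}|\langle P_d\circ R,z\rangle| .
\]
The seminorm $p_d$ has the metric mapping property, and it respects subspaces by the Hahn-Banach theorem. Moreover $p_d\le\pi_s$ and $p_d\le\kappa_dd^n\varepsilon$, where $\varepsilon\le C\varepsilon_s$ is the injective norm of the full tensor product. Taking $R=\mathrm{id}$ we get
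\begin{equation}\label{pd}
p_d(z_d)\ge\langle P_d,z_d\rangle=\kappa_dd^n=K_n^{-1}d^{(n-1)/2}
\end{equation}
on both $\ell_2^d$ and $\ell_\infty^d$. On $\ell_\infty^d$ equality holds, because $\varepsilon(z_d)=1$.

\begin{lemma}\label{scales}
Let $H^d=\ell_\infty^d$ if $n\ge2$, or $H^d=\ell_2^d$ if $n\ge3$. There are integers $d_k\ge2$, numbers $0<c_k\le2^{-k}$ and positive multiples $w_k\in\otimes^{n,s}H^{d_k}$ of $z_{d_k}$ such that the seminorms $q_k=c_kp_{d_k}$ satisfy
\[
q_k(w_k)=1,\qquad \varepsilon_s(w_k)+\sum_{j\ne k}q_j(w_k)\le2^{-k}.
\]
\end{lemma}

\begin{proof}
We have $\varepsilon_s(z_d)\le1$ on $\ell_\infty^d$ and $\varepsilon_s(z_d)\le K_n\sqrt d$ on $\ell_2^d$. By \eqref{pd}, $p_d(z_d)/\varepsilon_s(z_d)\to\infty$ in both cases. At step $k$, first choose $c_k\le2^{-k}$ with $c_k\pi_s(w_j)\le4^{-k}$ for all $j<k$. Each earlier $q_j$ is dominated by a multiple of $\varepsilon_s$. So for $d_k$ large enough, $w_k=z_{d_k}/q_k(z_{d_k})$ satisfies $\varepsilon_s(w_k)+\sum_{j<k}q_j(w_k)\le2^{-k-1}$. The terms with $j>k$ add at most $\sum_{j>k}4^{-j}\le2^{-k-1}$.
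\end{proof}

\begin{proof}[Proof of Theorem~\ref{nosrn}]
Apply Lemma~\ref{scales} with $H^d=\ell_\infty^d$ if $n=2$ and $H^d=\ell_2^d$ if $n\ge3$. Then $\gamma=\max\{\varepsilon_s,\sum_kq_k\}$ is an s-tensor norm that respects subspaces. Hence $\beta=\gamma'$ is projective and $\beta'=\gamma$.

Let $E=c_0$ if $n=2$, and let $E$ be any infinite dimensional space if $n\ge3$. There are embeddings $u_k:H^{d_k}\to E$ with $\|u_k\|\le1$ and $\|u_k^{-1}\|\le2$, by Dvoretzky's theorem in the second case. The tensors $v_k=(\otimes^nu_k)w_k$ are $\gamma$-bounded and $\varepsilon_s(v_k)\to0$. Therefore every element of $\Q_0(E)$ tends to zero along $(v_k)$.

Since $q_k(v_k)\ge2^{-n}$, we can choose $R_k$ with $|R_k|\le1$ and $c_k|\langle P_{d_k}\circ R_k,v_k\rangle|\ge2^{-n-1}$. The polynomial $P=\sum_kc_kP_{d_k}\circ R_k$ lies in the unit ball of $\Q(E)$, and $|\langle P,v_k\rangle|\ge2^{-n-1}-2^{-k}$. Thus $P\notin\Q_0(E)$.
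\end{proof}

\begin{remark}\label{hilbert}\rm
By Grothendieck's theorem, extendible quadratic forms on $\ell_2$ are nuclear. So for $n=2$ and every projective $\beta$, the space $X_\beta(\ell_2)$ is isomorphic to $\widetilde\otimes^{2,s}_{\varepsilon_s}\ell_2$, which is Asplund. Theorem~\ref{main} therefore applies to $\ell_2$ even when $\beta$ lacks the sRN property. This also shows that the second assertion of Theorem~\ref{nosrn} needs $n\ge3$.
\end{remark}

\section{A Grothendieck inequality for polynomials}\label{groth}

\begin{theorem}\label{GT}
For every $n$-homogeneous polynomial $P$ on $C(K)$, $n\ge2$, there is a Radon probability $\nu$ on $K$ such that
\[
|P(f)|\le C_n\|P\|\,\|f\|_\infty^{n-2}\int|f|^2\,d\nu\qquad(f\in C(K)).
\]
\end{theorem}

We say that $\nu$ \emph{dominates} $P$. For $f_j$ in the unit ball, the theorem bounds $\sum|P(f_j)|$ by a multiple of $\|\sum|f_j|^2\|_\infty$, whereas the Blei-Tonge inequality gives the power $n/2$ of this quantity. The proof expands a form around a point where it attains its norm, as Haagerup does in \cite{Haa}. It then absorbs higher tensor powers, in the manner of Krivine \cite{Kr} and Blei \cite{Bl}.

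Let $V$ be the $n$-fold projective tensor power of complex $\ell_\infty^N$. Under pointwise multiplication on $\{1,\dots,N\}^n$ it is a commutative Banach algebra with a unit of norm one.

\begin{lemma}\label{var}
Let $\mathcal Z$ be the set of finite sums $z=\sum_jm_j\,f_{1j}\otimes\dots\otimes f_{nj}$ such that $m_j\ge0$, $f_{lj}\in[-1,1]^N$, and $\sum_jm_jf_{lj}^2\le1$ pointwise for each $l$. Then $\|z\|_V\le10n$ for all $z\in\mathcal Z$.
\end{lemma}

\begin{proof}
The set $\mathcal Z$ is closed under products. By the Cauchy-Schwarz inequality its elements are pointwise bounded by $1$, so $\Lambda=\sup_{\mathcal Z}\|z\|_V$ is finite.

Let $A$ be a state of $V$, that is, an $n$-linear form with $\|A\|=A(1,\dots,1)=1$. The functional $\nu_l=A(1,\dots,\cdot,\dots,1)$, with the free variable in place $l$, is a probability. Given $f_l\in[-1,1]^N$, put $c_l=\sqrt{1-f_l^2}$ and $a_l=1-c_l$, so that $0\le a_l\le f_l^2$. The functions $c_l\pm if_l$ are unimodular. Averaging $A(c_1+i\epsilon_1f_1,\dots,c_n+i\epsilon_nf_n)$ over the signs with $\prod\epsilon_l=1$ gives
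\[
|A(c_1,\dots,c_n)+i^nA(f_1,\dots,f_n)|\le1 .
\]
The polynomial $g(\zeta)=A(c_1+\zeta a_1,\dots,c_n+\zeta a_n)$ is bounded by $1$ on the unit disc, with $g(1)=1$ and $g'(1)=\sum_l\nu_l(a_l)$. Harnack's inequality gives $1-\Re g(r)\ge\frac{1-r}{1+r}(1-\Re g(0))$. Dividing by $1-r$ and letting $r\to1$, we get $1-\Re g(0)\le2g'(1)$. Consequently
\[
\Re\, i^nA(f_1,\dots,f_n)\le1-\Re A(c_1,\dots,c_n)\le2\sum_l\nu_l(f_l^2).
\]
So if $z\in\mathcal Z$ and $w=i^nz$, then $\Re A(w)\le2n$ for every state $A$.

As $t\downarrow0$, functionals norming $1+tw$ accumulate only at states. Hence $\|1+tw\|\le1+2nt+o(t)$, and therefore $\|e^{tw}\|=\lim_k\|(1+tw/k)^k\|\le e^{2nt}$ for $t\ge0$. Take $t=1/(2n)\le1/4$. Since $\|w^k\|\le\Lambda$ for all $k\ge1$,
\[
t\|z\|=\Big\|e^{tw}-1-\sum_{k\ge2}\frac{t^kw^k}{k!}\Big\|\le e+1+\Lambda t^2 .
\]
Taking the supremum over $z$ yields $\Lambda\le(e+1)/(t-t^2)\le10n$.
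\end{proof}

\begin{proof}[Proof of Theorem~\ref{GT}]
By (F5) it suffices to prove that
\[
\textstyle\sum_jm_j|P(f_j)|\le C\|P\|\,\big\|\sum_jm_j|f_j|^2\big\|_\infty\qquad(m_j\ge0,\ \|f_j\|_\infty\le1).
\]
A partition of unity reduces this to $\ell_\infty^N$, and we may scale the $m_j$ so that the last norm is $1$. Complexify $\check P$ if necessary. Split each $f_j$, and then each resulting value of $\check P$, into real and imaginary parts, and absorb signs in the first variable. The left side is then at most a sum of $2^{n+1}$ terms $|\langle\check P,z\rangle|$ with $z\in\mathcal Z$. Lemma~\ref{var} finishes the proof.
\end{proof}

For one dimensional summands, the next result is the known extendibility of diagonal forms on $\ell_1$ (see \cite{CDSV}).

\begin{proposition}\label{sums}
Let $k\ge1$ and $P_j\in\P_e^k(E_j)$ for $j\le r$. On $E_1\oplus_1\dots\oplus_1E_r$, the polynomial $P(x)=\sum_jP_j(x_j)$ satisfies $\|P\|_e\le C\max_j\|P_j\|_e$.
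\end{proposition}

\begin{proof}
The case $k=1$ is trivial. For $k\ge2$, extend $P_j$ to $\widetilde P_j$ on $C(B_{E_j'})$ with norm $\|P_j\|_e$, and let $\nu_j$ dominate $\widetilde P_j$. At the cost of a factor $2$, we may take $\nu_j$ invariant under $\phi\mapsto-\phi$. The dual ball of the sum is $K=\prod B_{E_j'}$. Give it the product measure and put $\widetilde P(F)=\sum_j\widetilde P_j(U_jF)$ for $F\in C(K)$. By symmetry $U_jx=x_j$, so $\widetilde P$ extends $P$. By \eqref{bessel} and Theorem~\ref{GT}, $\|\widetilde P\|\le C\max\|P_j\|_e$.
\end{proof}

The following form of domination will be used for both $\s\varepsilon_s/$ and $\s/\pi_s\s/$.

\begin{proposition}\label{dom}
Let $k\ge2$, let $L=\ell_\infty(\Gamma)$, let $\U^k$ be either $\P_e^k$ or $\R^k$, and let $P\in\U^k(L)$. There is a state $\nu$ on $L$ with the following property. If finitely many operators $D_j$ on $L$ satisfy $\|D_j\|\le2$ and $\sum_j\nu(|D_jf|^2)\le5\|f\|^2$ for all $f$, then $\|\sum_j\pm P\circ D_j\|_{\U^k}\le C\|P\|_{\U^k}$.
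\end{proposition}

\begin{proof}
For $\P_e^k$ this follows at once from Theorem~\ref{GT}. For $\R^k$, consider triples $\tau=(a,\sigma,v)$ of the following kind: $a$ is a $k$-homogeneous polynomial of norm at most one on some $\ell_\infty^N$; $\sigma$ is a strictly positive probability with $|a(y)|\le2C_k\sum\sigma_i|y_i|^2$ on the unit ball; and $v=(v_1,\dots,v_N)$ with $v_i\in B_L$. By Theorem~\ref{GT}, every $a$ admits such a $\sigma$. Put
\[
z_\tau=\sum_{\mathbf i}\check a(e_{i_1},\dots,e_{i_k})\,v_{i_1}\otimes\dots\otimes v_{i_k},\qquad h_\tau=\sum_i\sigma_i|v_i|^2 .
\]
As a function on $\Gamma^k$, the tensor $z_\tau$ is $\check a(v(\omega_1),\dots,v(\omega_k))$. By the definition of the projective hull, the $z_\tau$ lie in the unit ball of $\otimes^{k,s}_{\s\varepsilon_s/}L$ and norm its dual $\R^k(L)$.

We claim that $\sum_jm_jz_{\tau_j}$ has $\s\varepsilon_s/$-norm at most $C$ whenever $m_j>0$ and $\sum_jm_jh_{\tau_j}\le1$. By repeating terms we may assume $m_j\le1$. Let $\Omega_j$ consist of the points $(i,\pm1)$, $i\le N_j$, each of mass $m_j\sigma_{j,i}/2$, and one more point carrying the remaining mass. For $\omega\in\Gamma$ define $g_j^\omega(i,\pm1)=\pm v_{j,i}(\omega)$, with value $0$ at the extra point. These functions have mean zero, $\|g_j^\omega\|_\infty\le1$ and $\sum_j\|g_j^\omega\|_2^2\le1$.

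For independent mean zero variables $Y_j$, Johnson and Schechtman \cite[Theorem 1]{JS} proved that the $L_1+L_2$ norm of their disjoint sum is at most $C\|\sum Y_j\|_1$. Thus $|\sum_j\E g_j^\omega Y_j|\le C\|\sum Y_j\|_1$ for mean zero functions $Y_j$ on $\Omega_j$. The Hahn-Banach theorem gives $F^\omega$ on $\prod\Omega_j$ with $\|F^\omega\|_\infty\le C$ and $U_jF^\omega=g_j^\omega$ for all $j$. The polynomial
\[
b(F)=\sum_jm_j\,a_j\big((U_jF(i,1))_{i\le N_j}\big)
\]
on $\ell_\infty(\prod\Omega_j)$ has norm at most $C$ by \eqref{bessel}. Also $\sum_jm_jz_{\tau_j}(\omega_1,\dots,\omega_k)=\check b(F^{\omega_1},\dots,F^{\omega_k})$. This is a bounded multiple of some $z_\tau$, which proves the claim.

Absorbing phases in the $a_j$ and applying (F5), we obtain a state $\nu$ with $|\langle P,z_\tau\rangle|\le C\|P\|_{\R^k}\nu(h_\tau)$ for all $\tau$. Applied to the triples $(a,\sigma,D_jv/2)$, this gives
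\[
\sum_j|\langle P\circ D_j,z_\tau\rangle|\le C\|P\|_{\R^k}\sum_i\sigma_i\sum_j\nu(|D_jv_i|^2)\le5C\|P\|_{\R^k}.\qedhere
\]
\end{proof}

\section{The James-Hagler space}\label{hagler}

A family of segments of the dyadic tree is \emph{admissible} if they are pairwise disjoint, all start at the same level and all end at the same level. The space $JH$ is the completion of the span of the vectors $e_t$, indexed by the nodes, under the norm
\[
\|x\|=\sup\Big\{\sum_i\Big|\sum_{t\in S_i}x_t\Big|:(S_i)\text{ admissible}\Big\}.
\]
Hagler \cite{Hag} proved that $JH$ does not contain $\ell_1$. Each branch $b$ defines a functional $b(x)=\sum_{t\in b}x_t$ of norm one. The projection $Q_m$ onto the levels $\ge m$ also has norm one.

We recall the description of the dual, which also goes back to \cite{Hag}. The node and branch functionals span a dense subspace of $JH'$. Indeed, their span contains the weak$^*$ closure of the norming functionals given by admissible families, and $B_{JH'}$ is the norm closed convex hull of its extreme points \cite{OR}. By density, for every $\phi\in JH'$ the limit $\hat\phi(b)=\lim_{t\in b}\phi(e_t)$ exists, the function $\hat\phi$ belongs to $c_0(\text{branches})$, and $\|\phi Q_m\|\downarrow\|\hat\phi\|_\infty$. Writing $w_1(\phi_1,\dots,\phi_M)=\max_{|\theta_i|\le1}\|\sum\theta_i\phi_i\|$, we deduce
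\begin{equation}\label{tail}
w_1(\phi_1Q_m,\dots,\phi_MQ_m)\ \downarrow\ \big\|\textstyle\sum_i|\hat\phi_i|\big\|_\infty .
\end{equation}

Above any node $t$, the vectors $e_{t0^{i-1}1}$, $i\ge1$, are $2$-equivalent to the basis of $c_0$. This is because an admissible family covers at most two of these nodes: one by a segment starting on the branch $t00\dots$, and one by a segment starting at the node itself.

\begin{lemma}\label{random}
Let $\xi$ be a weak$^*$-Borel random element of $JH'$, with independent copies $\xi_1,\dots,\xi_M$. The set $B$ of branches $b$ with $\Pr(\hat\xi(b)\ne0)>0$ is countable. Almost surely, the supports of $\hat\xi_1,\dots,\hat\xi_M$ are pairwise disjoint outside $B$.
\end{lemma}

\begin{proof}
If infinitely many branches had $\Pr(|\hat\xi(b)|>\delta)>\delta$, then with positive probability infinitely many of these events would occur, contradicting $\hat\xi\in c_0$. The event that two supports meet outside $B$ is analytic, hence measurable. It is null by Fubini's theorem, since each support is countable.
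\end{proof}

\begin{proof}[Proof of Theorem~\ref{jh}(1)]
By Theorem~\ref{main}(3), it suffices to show that finite type polynomials are dense in $\P_e^k(JH)$. We use induction on $k$, the case $k=1$ being trivial. Let $k\ge2$ and $\|P\|_e\le1$. Extend $P$ to $\widetilde P$ on $C(B_{JH'})$, dominated by a symmetric probability $\nu$. Let $\xi$ have law $\nu$, and take $B=\{b_1,b_2,\dots\}$ from Lemma~\ref{random}.

The subspaces $N_m=Q_m(JH)\cap\bigcap_{j\le m}\ker b_j$ have finite codimension. Subtracting $\sum_{j\le r}\hat\phi(b_j)b_j$ from $\phi$ and letting $r\to\infty$ shows that $\lim_m\|\phi|_{N_m}\|\le\sup_{b\notin B}|\hat\phi(b)|$. Fix $M$ and put $S=\xi_1+\dots+\xi_M$. By Lemma~\ref{random} and dominated convergence, some $N=N_m$ satisfies $\E\|S|_N\|^2\le4$.

Let $G\subset N$ be finite dimensional and let $F$ be continuous on the unit sphere of $G'$, with $|F|\le1$. Extend $F$ to $G'$ by positive homogeneity and define $RF\in C(B_{JH'})$ by
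\[
RF(\phi)=\E F\big((\phi+S-\xi_1)|_G\big)-\E F(S|_G).
\]
Then $\|RF\|_\infty\le6$, and \eqref{bessel} gives $M\int|RF|^2d\nu\le\E|F(S|_G)|^2\le4$. Since $\nu$ is symmetric, $Rx=x$ for $x\in G$. So $\widetilde P\circ R$ extends $P|_G$ to a space of continuous functions, with norm at most $C/M$. By maximality, $\|P|_N\|_e\le C/M$.

Therefore $P=P_1+P_2$ with $\|P_1\|_e\le C/M$ and $P_2|_N=0$. If $p$ is a projection onto $N$, then $P_2=P_2-P_2\circ p$. As $\mathrm{id}-p$ has finite rank, this is a finite sum of products of a functional and an element of $\P_e^{k-1}(JH)$. The induction hypothesis and (F3) conclude the proof.
\end{proof}

For the second part, take the data of Lemma~\ref{scales} with $H^d=\ell_\infty^d$. Build a tree with vertex set $\mathbb N$ and root $1$ in which the vertex $k$ has $d_k$ children $k_1,\dots,k_{d_k}$, namely the first integers not yet used. Let $\Omega$ be its space of branches and $[k]$ the set of branches through $k$. Let $\lambda$ be the probability on $\Omega$ that divides the mass $\lambda_k=\lambda([k])$ equally among the children of $k$. Put $Y_E=L_{n'}(\lambda;E)$, where $1/n+1/n'=1$.

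For $\Phi\in Y_E'$ define $\Phi_k\in E'$ by $\Phi_k(x)=\Phi(1_{[k]}x)/\lambda_k$. When $E$ is separable, martingale convergence shows that the weak$^*$ limit $\Phi(\omega)$ of $\Phi_k$ along $\omega$ exists almost everywhere. We set it equal to $0$ elsewhere. It is jointly Borel in $(\Phi,\omega)$, it represents $\Phi$, and $\|\Phi\|^n=\int\|\Phi(\omega)\|^nd\lambda$.

Leung \cite{Le} proved that $JH\widetilde\otimes_\varepsilon JH$ does not contain $\ell_1$. We need the following extension.

\begin{proposition}\label{nol1}
For $Y=Y_{JH}$, the space $\ot_{\varepsilon_s}Y$ does not contain $\ell_1$.
\end{proposition}

\begin{proof}
Let $\sigma$ be a Radon probability on $K=B_{Y'}$, and let $\Phi^1,\Phi^2,\dots$ be independent with law $\sigma$.

\emph{Step 1.} For each $\eta>0$ there are $M\ge1/\eta$ and a simple function $a:K\to Y'$ such that $\Psi^i=\Phi^i-a(\Phi^i)$ satisfy
\begin{equation}\label{small}
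\E\, w_1(\Psi^1,\dots,\Psi^M)^n\le\eta M .
\end{equation}
Since $\|\Phi(\omega)\|^n$ is integrable on $K\times\Omega$, we can fix $M\ge1/\eta$ with
\[
\int\E\max_{i\le M}\|\Phi^i(\omega)\|^n\,d\lambda(\omega)<\eta M/2 .
\]
Let $\mathcal F_r$ be increasing finite algebras generating the Borel sets of $K$, and let $\E_r$ be the corresponding weak$^*$ conditional expectations. For almost every $\omega$, the random element $\xi=\Phi(\omega)$ of $JH'$ has $\E\|\xi\|^n<\infty$. Moreover $(\E_r\Phi)(\omega)=\E_r\xi$ and $\widehat{\E_r\xi}=\E_r\hat\xi$. Letting $Q_m$ act pointwise on $Y$, we get from \eqref{tail} and dominated convergence
\[
\lim_m\E\, w_1\big(((\Phi^i-\E_r\Phi^i)Q_m)_{i\le M}\big)^n\le\int G_r\,d\lambda,\qquad G_r(\omega)=\E\Big\|\sum_{i\le M}|\hat\xi_i-\E_r\hat\xi_i|\Big\|_\infty^n .
\]
Fix $\omega$ and take $B$ from Lemma~\ref{random}. Outside $B$ we have $\E_r\hat\xi=0$, and the $\hat\xi_i$ have disjoint supports. On $B$, the function $\hat\xi|_B$ is Bochner $n$-integrable with values in the separable space $c_0(B)$, so its martingale converges in $L_n$. Hence $\limsup_rG_r(\omega)\le\E\max_i\|\xi_i\|^n$. As $G_r(\omega)\le(2M)^n\E\|\xi\|^n$, Fatou's lemma gives $r$ and $m$ with
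\[
\E\, w_1\big(((\Phi^i-\E_r\Phi^i)Q_m)_{i\le M}\big)^n<\eta M/2 .
\]
The remainder $\Phi-(\Phi-\E_r\Phi)Q_m=\Phi(\mathrm{id}-Q_m)+(\E_r\Phi)Q_m$ is bounded and has norm separable range, because $\mathrm{id}-Q_m$ has finite rank on $JH$. So it is Bochner measurable. A simple function $a$ close enough to it in $L_n(\sigma;Y')$ satisfies \eqref{small}.

\emph{Step 2.} We show by induction on $k\le n$ that $\mathcal K_k=\{\int g\,\Phi^kd\sigma:\|g\|_\infty\le1\}$ is relatively compact in the space of $k$-homogeneous integral polynomials on $Y$. In this step, exponents on $\Phi$ and $\Psi=\Phi-a(\Phi)$ inside integrals are powers. The case $k=0$ is trivial. For $k\ge1$ and $z\in\otimes^{k,s}Y$, (F2) and \eqref{small} give
\[
\Big|\int g\,z(\Psi)\,d\sigma\Big|\le\frac1M\E\sum_{i\le M}|z(\Psi^i)|\le\frac CM\,\varepsilon_s(z)\,(\eta M)^{k/n}\le C\eta\,\varepsilon_s(z).
\]
The difference $\Phi^k-\Psi^k$ is a finite linear combination of terms $1_A(\Phi)\psi^{k-l}\Phi^l$, with fixed sets $A$, fixed $\psi\in Y'$ and $l<k$. By the induction hypothesis, $\mathcal K_k$ lies within $C\eta$ of a compact set. Since $\eta$ is arbitrary, the induction is complete.

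The case $k=n$ says that $\ot_{\varepsilon_s}Y\to L_1(\sigma)$ has compact adjoint. By Lemma~\ref{ros}, every bounded sequence in $\ot_{\varepsilon_s}Y\subset C(K)$ has a weakly Cauchy subsequence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{jh}(2)]
For any $E$ and $\Phi\in Y_E'$, let $R_k^\Phi=(\Phi_{k_1},\dots,\Phi_{k_{d_k}})$. Duality gives
\begin{equation}\label{level}
\textstyle\sum_{k\in\mathcal L}\lambda_k|R_k^\Phi|^n\le\|\Phi\|^n\quad\text{for every level $\mathcal L$ of the tree.}
\end{equation}
Define
\[
P^\Phi=\sum_k\lambda_kc_k\,P_{d_k}\circ R_k^\Phi,\qquad
\gamma(z)=\max\Big\{\varepsilon_s(z),\ \sup_{\|\Phi\|\le1}|\langle P^\Phi,z\rangle|\Big\}.
\]
Since $\|P^\Phi\|\le\|\Phi\|^n$ and $E\mapsto Y_E$ respects contractions and subspaces, $\gamma$ is an s-tensor norm that respects subspaces. Let $\beta=\gamma'$, which is projective.

For fixed $z$, the function $\Phi\mapsto\langle P^\Phi,z\rangle$ is a uniformly convergent sum, on $B_{Y_E'}$, of elements of $\otimes^{n,s}Y_E$. So $X_\beta(E)$ embeds in $\ot_{\varepsilon_s}E\oplus_\infty\ot_{\varepsilon_s}Y_E$. Also $E\subset Y_E$. By Proposition~\ref{nol1}, neither $\ot_{\varepsilon_s}JH$ nor $X_\beta(JH)$ contains $\ell_1$. As $JH$ contains $c_0$, the same is true of $X_\beta(c_0)$. Thus $\beta$ has the sRN property by Theorem~\ref{main}(1).

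Map our tree into the dyadic tree by sending $1$ to the root and setting $t(k_i)=t(k)0^{i-1}1$. The operators $u_k:\ell_\infty^{d_k}\to JH$ given by $u_ke_i=e_{t(k_i)}$ have norm at most $2$. Let $\mathcal L_m$ be the $m$-th level and put
\[
v_k=(\otimes^nu_k)w_k,\qquad W_m=\sum_{k\in\mathcal L_m}v_k,\qquad\delta_m=2^n\sum_{k\in\mathcal L_m}2^{-k}.
\]
Then $\varepsilon_s(W_m)\le\delta_m\to0$. For $\|\Phi\|\le1$, Lemma~\ref{scales} and \eqref{level} give
\[
\Big|\langle P^\Phi,W_m\rangle-\sum_{k\in\mathcal L_m}\lambda_kc_k\langle P_{d_k}\circ R_k^\Phi,v_k\rangle\Big|\le\delta_m ,
\]
and the sum on the left has modulus at most $2^n$. So $(W_m)$ is $\gamma$-bounded, and every element of $\Q_0(JH)$ tends to zero along it.

Finally, let $\Phi(\omega)$ be the functional of the dyadic branch through the nodes $t(k)$, $k\in\omega$. Then $\|\Phi\|\le1$ and $R_k^\Phi u_k=\mathrm{id}$. By the equality case of \eqref{pd}, $c_k\langle P_{d_k},w_k\rangle=1$, so the sum above equals $\sum_{k\in\mathcal L_m}\lambda_k=1$. Hence $\langle P^\Phi,W_m\rangle\to1$, and $P^\Phi\in\Q(JH)\setminus\Q_0(JH)$.
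\end{proof}

\section{The proofs of Theorems~\ref{main} and~\ref{natural} and some questions}\label{proofs}

We begin with an abstract form of an induction of Pe{\l}czy\'nski \cite{Pe}. Galicer and Villafa\~ne \cite{GV} use the same induction for multilinear maps from $c_0$ into spaces not containing $c_0$, and our proof of Theorem~\ref{main}(1) is close to that argument.

Let $P$ be an $n$-homogeneous polynomial on a Banach space $L$. A \emph{reduction of degree $k$} of $P$ is a map, defined on finite rank operators $S:E\to L$, of the form
\[
\Theta(S)=\phi_1\cdots\phi_{n-k}\cdot(P_k\circ S),\qquad P_k(f)=\check P(u_1,\dots,u_{n-k},f,\dots,f),
\]
with fixed $\phi_i\in E'$ and $u_i\in L$. Its values are of finite type.

\begin{lemma}\label{cauchy}
Let $(S_t)$ be a net of finite rank operators from $E$ to $L$ such that $(P\circ S_t)$ does not converge in $\Q(E)$. Then there are a reduction $\Theta$ of degree $k\ge1$ and $\delta>0$ for which one can choose indices $t_1\le t_2\le\dots$ successively, each as large as desired, with
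\[
\|\Theta(S_{t_{2j}}-S_{t_{2j-1}})\|_\Q>\delta\qquad(j\ge1).
\]
\end{lemma}

\begin{proof}
Take a reduction $\Theta$ of least degree such that $(\Theta(S_t))$ is not Cauchy. Its degree is positive. For fixed $s$, write $S_s$ as a sum of rank one operators. This expresses $\Theta(S_t)-\Theta(S_t-S_s)$ as a finite sum of reductions of lower degree evaluated at $S_t$, so this difference converges in $t$. Hence, for every $s$,
\[
2\limsup_t\|\Theta(S_t-S_s)\|_\Q\ge\limsup_{t,t'}\|\Theta(S_t)-\Theta(S_{t'})\|_\Q>0 .
\]
The middle term does not depend on $s$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{natural}]
Let $P\in\R^n(c_0)$ and let $S_t$, $t\in\mathbb N$, be the basis projections. We must show that $P\circ S_t$ converges in $\R^n(c_0)$. If it does not, Lemma~\ref{cauchy} and (F3) give $P_k\in\R^k(c_0)$ and projections $D_j$ onto disjoint finite blocks of coordinates with $\inf_j\|P_k\circ D_j\|_{\R^k}>0$.

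By duality, $\|P_k\circ D_j\|_{\R^k}=\langle P_k,b_j\rangle$ for a polynomial $b_j$ on the $j$-th block of $\ell_1$ with $\|b_j\|_e\le1$. By Proposition~\ref{sums}, for every $r$,
\[
\sum_{j\le r}\|P_k\circ D_j\|_{\R^k}=\Big\langle P_k,\sum_{j\le r}b_j\Big\rangle\le C\|P_k\|_{\R^k},
\]
a contradiction. So $/\pi_s\s$ has the sRN property.

On the spaces $\ell_1^N$, every natural norm agrees with $\pi_s$, $/\pi_s\s$ or $\varepsilon_s$; note that $\varepsilon_s\le/\s\varepsilon_s/\s\le\s\varepsilon_s/$. The norms $\pi_s$ and $\varepsilon_s$ have the sRN property by \cite[Example 2.3]{CG}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
In all cases (a) implies (b), and (c) implies (d) by (F4). Put $\Gamma=B_{E'}$ and let $I:E\to\ell_\infty(\Gamma)$ be the canonical isometry.

\smallskip
\emph{Step 1: if $E$ is Asplund, {\rm(b)} implies that $X_\beta(E)$ is Asplund, and hence {\rm(c)}.}
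We argue as in \cite[Theorem 2.9]{CG}. Every separable subspace of $X_\beta(E)$ lies in $X_\beta(F)$ for some separable $F\subset E$. The restriction map $\Q(E)\to\Q(F)$ is onto, so finite type polynomials are dense in $\Q(F)$. As $F'$ is separable, so is $\Q(F)$.

\smallskip
\emph{Step 2: if $E$ is Asplund, {\rm(d)} implies {\rm(a)}.}
Let $\|P\|_\Q<1$. There is $P_0\in\Q(c_0(\Gamma))$ with $\|P_0\|_\Q<1$ whose Aron-Berner extension satisfies $AB(P_0)\circ I=P$. This is the metric surjectivity of the map $\Psi$ in \cite[Section 4]{CG}, which follows from the Lewis-Stegall theorem and does not use the sRN property.

For finite $t\subset\Gamma$ let $S_t=1_t\cdot I:E\to c_0(\Gamma)$. By the Littlewood-Bogdanowicz-Pe{\l}czy\'nski theorem \cite{Di,Pe}, $P_0$ is a uniform limit of finite type polynomials on the unit ball. Therefore $P_0\circ S_t\to P$ pointwise. By (F1), it suffices to show that this net converges in $\Q(E)$.

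If it does not, Lemma~\ref{cauchy} gives a reduction $\Theta$ of $P_0$ and operators $D_j=1_{H_j}\cdot I$, with disjoint finite sets $H_j$, such that $\|\Theta(D_j)\|_\Q>\delta$. Now
\[
\Theta(D_j)(x)=\check P_0\big(\phi_1(x)u_1,\dots,\phi_{n-k}(x)u_{n-k},D_jx,\dots,D_jx\big)
\]
and $\|\sum\pm D_j\|\le1$. By (F2), the sums $\sum\pm\Theta(D_j)$ are bounded in $\Q(E)$. By (F4) this contradicts (d), and part (1) is proved.

\smallskip
\emph{Step 3: if $\beta$ is $\s\varepsilon_s/$ or $\s/\pi_s\s/$, then {\rm(d)} implies {\rm(a)} for every $E$.}
Let $L=\ell_\infty(\Gamma)$, so that $\Q(L)=\U^n(L)$ with $\U$ as in Proposition~\ref{dom}. Consider operators $Tf=\sum_A\mu_A(f)1_A$ on $L$, where $A$ runs over a finite partition of $\Gamma$ and $\mu_A$ is a state with $\mu_A(1_A)=1$. They have norm one, and $T(gf)=gTf$ for $g$ in the range of $T$.

There is a net $(T_t)$ of such operators with $T_tf\to f$ and $T_t'\mu\to\mu$ in norm for all $f\in L$ and $\mu\in L'$. To see this, fix finitely many $f_i$ and $\mu_i$, regard the $\mu_i$ as measures on the Stone-\v Cech compactification of $\Gamma$, and put $\mu=\sum|\mu_i|$. Choose a partition for which the $f_i$ are uniformly close to simple functions and the densities $d\mu_i/d\mu$ are close to simple functions in $L_1(\mu)$. Let $\mu_A$ be the normalized restriction of $\mu$ to $A$, or a point mass if $\mu(A)=0$. Then $T'$ fixes $g\mu$ for every $g$ that is simple for this partition, which gives the required approximation.

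Extend $P\in\Q(E)$ to $\widetilde P\in\U^n(L)$ with the same norm, and put $S_t=T_tI$. Then $\widetilde P\circ S_t\to P$ pointwise, and again it suffices to prove convergence in $\Q(E)$. Suppose this fails and take $\Theta$ from Lemma~\ref{cauchy}. Its degree $k$ is at least $2$, because $T_t'\mu\to\mu$ for all $\mu\in L'$. By (F3), $P_k\in\U^k(L)$. Let $\nu$ be the state given by Proposition~\ref{dom} for $P_k$.

Choose the indices in Lemma~\ref{cauchy} so large that the operators $T_m:=T_{t_m}$ satisfy
\[
\|T_m'\nu-\nu\|\le2^{-m},\qquad\|T_{m+1}'(g\nu)-g\nu\|\le2^{-m}
\]
for all $g$ in the compact unit ball of the range of $T_m$. Let $\|f\|\le1$ and $f_m=T_mf$. Each of the numbers
\[
\nu(\overline{f_m}f_{m+1}),\qquad\nu(\overline{f_m}f),\qquad\nu(T_m(\overline{f_m}f))=\nu(|f_m|^2)
\]
is within $2^{-m}$ of the next. Hence
\[
\nu(|f_{m+1}-f_m|^2)\le\nu(|f_{m+1}|^2)-\nu(|f_m|^2)+4\cdot2^{-m},
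\]
and the sum over $m$ is at most $5$. So Proposition~\ref{dom} applies to $D_j=T_{2j}-T_{2j-1}$. Extending the $\phi_i$ to $L$ and using (F3), we see that the sums $\sum\pm\Theta(D_jI)$ are bounded in $\Q(E)$. By (F4) this contradicts (d).

For $\beta=\pi_s$, the implication from (c) to (a) is the theorem of \cite{BR,CD} quoted in the Introduction. This proves part (2).

\smallskip
\emph{Step 4: if $\beta=\s\varepsilon_s/$, then {\rm(b)} implies {\rm(c)} for every $E$.}
First, finite type polynomials are dense in $\P_e^2(E)$. Indeed, choose $\psi\in E'$ and $x_0\in E$ with $\psi(x_0)=1$. The bounded map $P\mapsto\check P(x_0,\dots,x_0,\cdot,\cdot)$ preserves finite type. For $q\in\P_e^2(E)$, it sends $\psi^{n-2}q$ to a nonzero multiple of $q$ plus a polynomial of finite type.

Let $\sigma$ be a Radon probability on $K=B_{E'}$, let $T:E\to L_2(\sigma)$ be the natural map, and let $\pi_2$ be the $2$-summing norm. We claim that $\inf_N\pi_2(T|_N)=0$, where $N$ runs over the closed subspaces of finite codimension.

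Otherwise there are $\delta>0$ and contractions $u_k:\ell_2^{d_k}\to E$ such that the operators $Tu_k$ have mutually orthogonal ranges and Hilbert-Schmidt norms greater than $\delta$. By the singular value decomposition we may assume that $Tu_ke_i=s_{ki}h_{ki}$, where $(h_{ki})$ is orthonormal and $s_{k1}\ge s_{k2}\ge\dots>0$. The polynomial $q(x)=\sum_{k,i}\langle Tx,h_{ki}\rangle^2$ extends to $C(K)$, so it is a $\|\cdot\|_e$-limit of finite type polynomials. In particular its associated operator $E\to E'$ is compact. Since $\check q(u_ke_1,u_le_1)=\delta_{kl}s_{k1}^2$, this forces $s_{k1}\to0$.

Given $\eta>0$, take $q_0$ of finite type, built from $r$ functionals, with $\|q-q_0\|_e<\eta$. The vectors $y\in\mathbb R^{d_k}$ for which all these functionals vanish at $u_ky$ form a subspace of codimension at most $2r$. Let $(y_j)$ be an orthonormal basis of it. Using $q(u_ky)=\sum_is_{ki}^2y_i^2$ on the left and Theorem~\ref{GT} on the right, we obtain
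\[
\delta^2-2rs_{k1}^2\le\sum_jq(u_ky_j)=\sum_j(q-q_0)(u_ky_j)\le C\eta\sup_{\phi\in K}\sum_j|\phi(u_ky_j)|^2\le C\eta .
\]
Letting $k\to\infty$ and then $\eta\to0$ gives a contradiction, which proves the claim.

Operators that are $2$-summing extend with the same norm. So for each $\eta>0$ we can write $T=T_0+T_1$ with $T_0$ of finite rank and $\pi_2(T_1)<\eta$. Choose a conditional expectation $A$ onto a finite Borel partition of $K$ with $\pi_2(T_0-AT_0)<\eta$, and put $S=AT$. Then $\pi_2(T-S)<2\eta$, so $T-S$ extends to an operator $C(K)\to L_2(\sigma)$ of norm less than $2\eta$. Both $T$ and $S$ extend to contractions $C(K)\to L_\infty(\sigma)$. Factoring $(Tx)^n-(Sx)^n$, we get
\[
\Big\|\int g\,(T\cdot)^nd\sigma-\int g\,(S\cdot)^nd\sigma\Big\|_e\le2n\eta\qquad(\|g\|_\infty\le1).
\]
The polynomials $\int g\,(S\cdot)^nd\sigma$ form a bounded set in a finite dimensional space. Hence the natural map $X_\beta(E)\to L_1(\sigma)$ has compact adjoint.

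By Lemma~\ref{ros}, every bounded sequence in $X_\beta(E)$ has a subsequence that converges pointwise on $K$. By (b), this subsequence is weakly Cauchy. This gives (c), and together with Step 3 it proves part (3).
\end{proof}

Theorem~\ref{jh} shows that the $\ell_1$ condition is not sufficient for arbitrary pairs $(\beta,E)$. We have not decided whether it is always necessary: \emph{does {\rm(b)} imply {\rm(c)} for every projective $\beta$ and every Banach space $E$?}

For extendible polynomials, Step 4 shows that coincidence with the minimal hull in some degree $n\ge2$ implies coincidence in degree two. \emph{Does coincidence in degree two imply it in every degree?}

\end{document}
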